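# Smooth compactly supported nonradial Euler flows without bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the stationary Euler equations in the plane have compactly supported $C^\infty$ solutions that are not locally radial. Enciso, Fernández and Ruiz proved this in the class $C^k$ for every finite $k$, and Enciso and Fernández recently reached $C^\infty$. Both proofs bifurcate from radial flows and analyze the spectrum of a linearized operator with a singular potential. Our proof uses no linearization. It applies Schauder's fixed point theorem once, on an explicit convex set that contains no radial function.

## 1. Introduction

Consider the stationary Euler equations
$$
v\cdot\nabla v+\nabla p=0,\qquad \operatorname{div}v=0\qquad\text{in }\mathbb R^2, \tag{1}
$$
and write $v=\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi)$. Every radial $\psi\in C_c^\infty(\mathbb R^2)$ gives a solution, and so does a finite sum of translates of such functions with disjoint supports. These flows are *locally radial*: on each connected component of $\{\nabla\psi\ne0\}$, the function $\psi$ depends only on the distance to some point.

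We use polar coordinates $(r,\theta)$ and write $B_s=\{r<s\}$.

**Theorem.** *For every sufficiently large integer $\ell$ there is a nonnegative $\psi\in C_c^\infty(\mathbb R^2)$, with the symmetries of a regular $\ell$-gon, such that:*

1. *$v=\nabla^\perp\psi$ solves (1) with a pressure $p\in C_c^\infty(\mathbb R^2)$;*
2. *there is no nonempty open subset of $B_5$ on which $\psi$ is radial about some point.*

*In particular, there is a compactly supported stationary Euler flow that is of class $C^k(\mathbb R^2)$ for every $k$ and is not locally radial.*

### Previous results

Compactly supported flows that are not locally radial were obtained in $L^\infty$ by Choffrut and Székelyhidi [CS]. Examples that are continuous but not $C^1$ are due to Gómez-Serrano, Park and Shi [GPS] and to Enciso, Fernández, Ruiz and Sicbaldi [EFRS].

Enciso, Fernández and Ruiz [EFR, Theorem 1.1] constructed examples of class $C^k$ for each finite $k$. They track the boundary of the support and develop a Fredholm theory for a singular operator in anisotropic weighted spaces.

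The strongest result, and the simplest previous proof that we know, is due to Enciso and Fernández [EF, Theorem 1.2]. They obtain $C^\infty$ examples while working on a fixed domain. Compact support comes from barriers, and smoothness from an a priori regularity theorem. The existence of a nonradial solution then takes four further steps:

- a first-order expansion of a nonlinear solution operator, through a linear Dirichlet problem with a singular potential;
- a spectral analysis of that problem along a family of radial flows, which yields an eigenvalue crossing;
- a bifurcation argument by Leray–Schauder degree;
- the identification of the limiting angular mode of the bifurcating solutions.

### What is new

The existence statement is known from [EF]. Our contribution is a proof that dispenses with all four steps above, and with the radial reference flows as well.

Given a source $g$ supported in an annulus, we solve a monotone equation $-\Delta u+f(u)=g$. The graph of $u$ looks like a volcano. From $u$ we build a new source $Tg$ out of three smoothed step functions of $u$: one on the inner slope, one on the outer slope, and one at the top of the rim. Fixed points of $T$ are Euler flows.

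The third step function forces the asymmetry. Suppose that, near the rim, $u$ is higher by $2\delta$ along one ray than along another. The radial derivative vanishes at the top of the rim, so the third step is switched on in a region of area at least of order $\delta^{2/3}$. By positivity of the Green function, the new source produces a height difference at least of order $\delta^{2/3}$, which exceeds $2\delta$ when $\delta$ is small. Thus $T$ preserves a lower bound on the asymmetry. This bound is a linear inequality in $g$, so Schauder's theorem applies.

We do not recover the additional conclusions of [EFR, EF] that the flows can be taken close to a radial flow and supported in an annulus.

### Ideas taken from elsewhere

The use of different vorticity laws on the two slopes comes from [EFR]. The use of an almost linear, non-Lipschitz absorption $f$, and of the solution operator of the monotone part of the equation, appears in [EF]. Our Lemma 6 is essentially a special case of [EF, Theorem 2.1], and we prove it in full by the same Harnack and scaling argument. The barrier in Lemma 1 is classical [BBC, Section 6]. Huang and Tong [HT] used Schauder's theorem, on a set separated from the trivial solution, to construct a vortex patch dipole.

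### Tools

Besides the direct method and the Arzelà–Ascoli theorem, we use only the following textbook facts. For (E), (H) and (S), see [GT, Chapters 4, 6–9 and 11].

**(E) Elliptic estimates.** If $D$ is a disc, $w\in H^1_0(D)$ and $\Delta w\in L^\infty$, then $\|w\|_{C^{1,1/2}(\overline D)}\le C\|w\|_{W^{2,4}(D)}\le C'\|\Delta w\|_\infty$. For weak solutions in $B_1$ one has $\sup_{B_{1/2}}|\nabla w|\le C(\|w\|_\infty+\|\Delta w\|_\infty)$. If $\Delta w=\Phi(w)$ weakly in $B_\sigma$, where $w$ takes values in a compact interval $I$ and $\Phi\in C^\infty(I)$, then $w$ is smooth, and $|D^kw(0)|$ is bounded in terms of $k,\sigma,I$ and $\|\Phi\|_{C^k(I)}$.

**(H) Harnack's inequality.** If $w\ge0$ and $\Delta w=qw$ weakly in $B_2$, with $|q|\le M$, then $\sup_{B_1}w\le C(M)\,w(0)$.

**(G) Positivity of the Green function.** Let $\Sigma$ be a bounded open circular sector and let $Q\subset\Sigma$ be compact. There is $\gamma>0$ such that, if $w\in C(\overline\Sigma)$ is nonnegative and $\mu=-\Delta w$ is a bounded nonnegative function, then $w\ge\gamma\int_Q\mu$ on $Q$. Indeed, $w(x)\ge\int_\Sigma G_\Sigma(x,y)\mu(y)\,dy$ by the maximum principle, and the Green function $G_\Sigma$ has a positive lower bound on $Q\times Q$.

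**(S) Schauder's theorem.** If $K$ is a nonempty closed convex subset of a Banach space, then every continuous map $T:K\to K$ with relatively compact image has a fixed point.

## 2. The stream function of a given source

Fix a continuous nondecreasing function $f:\mathbb R\to[0,1]$, smooth on $(0,\infty)$, such that
$$
f(t)=0\ \text{ for }t\le0,\qquad f(t)=t(\log t)^4\ \text{ for small }t>0,\qquad f(t)=1\ \text{ for }t\ge1 .
$$
Let $F(t)=\int_0^tf$. For small $t>0$ we have $F(t)\ge\frac t2f(\frac t2)\ge\frac14t^2(\log t)^4$, and therefore
$$
\int_0^1\frac{dt}{\sqrt{F(t)}}<\infty. \tag{2}
$$
Also, for every integer $j\ge0$ and every $\eta\in(0,1)$,
$$
|f^{(j)}(t)|\le C_{j,\eta}\,t^{1-j-\eta}\qquad\text{for all }t>0. \tag{3}
$$
Property (2) will give compact support, and (3) will give smoothness.

Since $f$ is nondecreasing, the following *comparison principle* holds. Let $D$ be bounded and open, and let $u_1,u_2$ be Lipschitz on $\overline D$. If $-\Delta u_1+f(u_1)\le-\Delta u_2+f(u_2)$ weakly in $D$ and $u_1\le u_2$ on $\partial D$, then $u_1\le u_2$ in $D$. To see this, test the inequality with $(u_1-u_2)_+$.

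**Lemma 1.** *There are constants $R>42$ and $L\ge1$ with the following property. For every continuous $g:\mathbb R^2\to[0,3]$ that vanishes for $r\ge42$, the equation*
$$
-\Delta u+f(u)=g\quad\text{in }\mathbb R^2 \tag{4}
$$
*has a unique weak solution $u=Sg\in C^1_c(\mathbb R^2)$. It is nonnegative, vanishes for $r\ge R$, belongs to $W^{2,4}$, and satisfies*
$$
|\nabla u|\le L,\qquad|\nabla u(x)-\nabla u(y)|\le L|x-y|^{1/2}. \tag{5}
$$
*The map $S$ is continuous in the supremum norm.*

*Proof.* Define $h(s)=0$ for $s\le0$, and define $h(s)$ for $s>0$ by $\int_0^{h(s)}(2F)^{-1/2}\,dt=s$. This is possible by (2) and because $F(t)\le t$ for $t>0$. Then $h\in C^2(\mathbb R)$ and $h''=f(h)$, and $h'=\sqrt{2F(h)}$ is nondecreasing and unbounded.

Choose $R$ with $h'(R-42)\ge3\cdot42$. The Lipschitz function $U=h(R-r)$ vanishes for $r\ge R$ and satisfies, weakly,
$$
-\Delta U+f(U)=\frac{h'(R-r)}r\ge g .
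$$

Let $u$ minimize the convex coercive functional $\int\big(\frac12|\nabla u|^2+F(u)-gu\big)$ on $H^1_0(B_{R+1})$. It solves (4) in $B_{R+1}$, so $|\Delta u|\le3$. Hence (E) gives $u\in W^{2,4}$ and (5), with $L$ independent of $g$. By comparison $0\le u\le U$, so $u$ extends by zero to a solution in $\mathbb R^2$.

Uniqueness follows by comparison on a large disc. If $g_n\to g$ uniformly, then by (5) every subsequence of $Sg_n$ has a further subsequence converging in $C^1$. The limit solves (4), so it equals $Sg$. ∎

## 3. Admissible sources

Fix any integer $\ell\ge20\pi RL$. We call a function $w$ on the plane *$\ell$-monotone* if
$$
w(r,\theta)\ge w(r,\theta')\qquad\text{whenever }\cos\ell\theta\ge\cos\ell\theta'.
$$
Equivalently, as a function of $\theta$, it is even, $2\pi/\ell$-periodic, and nonincreasing on $[0,\pi/\ell]$.

Let $\mathcal A$ be the set of continuous $\ell$-monotone functions $g:\mathbb R^2\to[0,3]$ such that
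$$
g=0\ \text{ for }r\le5\text{ and for }r\ge42,\qquad g\ge2\ \text{ for }6\le r\le40 .
$$
It is a closed convex subset of the Banach space of bounded continuous functions on $\mathbb R^2$.

Throughout this section $g\in\mathcal A$ and $u=Sg$. We write $\bar u(r)$ for the mean of $u$ over $\partial B_r$.

**Lemma 2 (symmetry).** *The function $u$ is $\ell$-monotone, and $|u-\bar u|\le\frac1{20}$.*

*Proof.* By uniqueness, $u$ is even and $2\pi/\ell$-periodic in $\theta$. Given $\beta\in(0,\pi/\ell)$, let $\tilde u(r,\theta)=u(r,2\beta-\theta)$ and define $\tilde g$ likewise, so that $\tilde u=S\tilde g$. On the sector $D=\{0<r<R,\ \beta-\pi/\ell<\theta<\beta\}$ we have
$$
\cos\ell\theta-\cos\ell(2\beta-\theta)=2\sin(\ell\beta)\,\sin\big(\ell(\beta-\theta)\big)\ge0,
$$
so $\tilde g\le g$ there. Moreover $\tilde u=u$ on $\partial D$, where on the side $\theta=\beta-\pi/\ell$ we use periodicity. By comparison, $\tilde u\le u$ in $D$. For $0\le\theta<\theta'\le\pi/\ell$, the choice $\beta=(\theta+\theta')/2$ gives $u(r,\theta')\le u(r,\theta)$.

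All values of $u$ on $\partial B_r$ are attained on an arc of length $\pi r/\ell$, and $u=0$ for $r\ge R$. Hence $|u-\bar u|\le\pi RL/\ell\le\frac1{20}$. ∎

Define two nonnegative levels by
$$
a=\max_{r\le5}u,\qquad b=\max_{r\ge42}u .
$$

**Lemma 3 (the volcano shape).**

1. *$u>b+1$ for $r\le40$. In particular, $\Delta u=1-g$ in $B_{40}$.*
2. *$u>a+\frac1{10}$ on the circle $r=6$.*
3. *On each ray from the origin, $u$ attains its maximum at a radius in $(5,11)$.*

*Proof.* By the divergence theorem,
$$
r\,\bar u'(r)=\frac1{2\pi}\int_{B_r}\big(f(u)-g\big). \tag{6}
$$
We have $f\le1$ and $g\ge0$ everywhere, and $g\ge2$ for $6\le r\le40$. Therefore
$$
\bar u'\le\frac r2\ \text{ on }(0,6],\qquad
\bar u'\le\frac{36}r-\frac r2\ \text{ on }[6,40],\qquad
\bar u'\le\frac r2-\frac{1564}r\ \text{ on }[40,42].
$$
For $r\ge42$ the right side of (6) is nondecreasing in $r$, and it vanishes for $r\ge R$, so it is nonpositive. Altogether,
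$$
\bar u'\le3\ \text{ on }(0,10],\qquad\bar u'\le-1\ \text{ on }[10,42],\qquad\bar u'\le0\ \text{ on }[42,\infty). \tag{7}
$$

For $r\le10$, (7) gives $\bar u(r)\ge\bar u(10)-30\ge\bar u(40)$. Hence $\bar u(r)\ge\bar u(40)\ge\bar u(42)+2$ for all $r\le40$. By (7) and Lemma 2, $b\le\bar u(42)+\frac1{20}$. So $u\ge b+2-\frac1{10}$ for $r\le40$, and in particular $f(u)=1$ there. This proves part 1.

Now insert $f(u)=1$ in (6). On $(0,5]$ we get $\bar u'=r/2$, so $a\le\bar u(5)+\frac1{20}$. On $[5,6]$, since $g\le3$,
$$
r\,\bar u'\ge\frac{r^2}2-\frac32(r^2-25)=\frac{75}2-r^2\ge\frac32 .
$$
Thus $\bar u(6)\ge\bar u(5)+\frac14$, and $u(6,\theta)\ge a+\frac14-\frac1{10}$. This proves part 2.

Finally, for $r\le5$ we have $u(r,\theta)\le a<u(6,\theta)$. For $r\ge11$, (7) gives $u(r,\theta)\le\bar u(10)-1+\frac1{20}<u(10,\theta)$. This proves part 3. ∎

Next we measure the asymmetry of a source. Put
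$$
\alpha=\frac{\pi}{3\ell},\qquad w^*(r,\theta)=w\Big(r,\frac\pi\ell-\theta\Big),
$$
$$
\Sigma=\Big\{0<r<40,\ |\theta|<\frac\pi{2\ell}\Big\},\qquad Q=\{4\le r\le12,\ |\theta|\le\alpha\}\subset\Sigma .
$$
The reflection $*$ changes the sign of $\cos\ell\theta$. So $w\ge w^*$ on $\overline\Sigma$ for every $\ell$-monotone $w$. Define the linear functional
$$
N(g)=\int_Q(g-g^*)\,dx,
$$
and let $\gamma>0$ be the constant of (G) for $Q\subset\Sigma$. It depends only on $\ell$.

**Lemma 4 (from area to height).** *For $4\le r\le12$ we have $u(r,\alpha)-u(r,2\alpha)\ge\gamma N(g)$.*

*Proof.* The function $w=u-u^*$ is nonnegative on $\overline\Sigma$ by Lemma 2. By Lemma 3(1), $-\Delta w=g-g^*\ge0$ in $\Sigma$. So (G) gives $w\ge\gamma N(g)$ on $Q$. Evaluate this at $\theta=\alpha$, where $u^*(r,\alpha)=u(r,2\alpha)$. ∎

## 4. The fixed point

Choose a continuous function $\chi(r)\in[0,1]$ that equals $1$ on $[6,40]$ and vanishes outside $(5,42)$. Then $g_0=\frac12\chi(r)(5+\cos\ell\theta)$ belongs to $\mathcal A$, and $N(g_0)=\int_Q\chi\cos\ell\theta\,dx>0$. Set
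$$
\delta=\min\Big\{\frac1{10},\ \frac{\gamma N(g_0)}2,\ \frac{(10\alpha\gamma)^3}{L^2}\Big\},
\qquad K=\{g\in\mathcal A:\ \gamma N(g)\ge2\delta\}.
$$
The set $K$ is closed and convex, and it contains $g_0$.

Fix a smooth nondecreasing function $H:\mathbb R\to[0,1]$ with $H(t)=0$ for $t\le\delta/2$ and $H(t)=1$ for $t\ge\delta$. Given $g\in K$, let $u=Sg$, let $a$ and $b$ be as above, and define a third level
$$
c=\max_{r\ge0}u(r,2\alpha).
$$
The new source is
$$
Tg=H(u-c)+\begin{cases}2H(u-a),&r\le6,\\[2pt]2H(u-b),&r>6.\end{cases} \tag{8}
$$
By Lemma 3(1) and 3(2), and because $\delta\le\frac1{10}$,
$$
H(u-a)=H(u-b)=1\quad\text{in a neighborhood of the circle }r=6. \tag{9}
$$
So the two formulas in (8) agree near that circle, and $Tg\in C^1(\mathbb R^2)$.

**Proposition 5.** *The map $T$ sends $K$ into $K$ and has a fixed point.*

*Proof. Step 1: $Tg\in\mathcal A$.* Clearly $0\le Tg\le3$. On each circle centered at the origin, $Tg$ is a nondecreasing function of $u$, so $Tg$ is $\ell$-monotone. By Lemma 3, $c\ge u(6,2\alpha)>\max\{a,b\}$. The definitions of $a$ and $b$ then show that $Tg=0$ for $r\le5$ and for $r\ge42$. By Lemma 3(1) and (9), $Tg\ge2$ for $6\le r\le40$.

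*Step 2: $\gamma N(Tg)\ge2\delta$.* On $Q$ we have $\cos\ell(\frac\pi\ell-\theta)\le-\frac12=\cos2\ell\alpha$. Hence $u^*(r,\theta)\le u(r,2\alpha)\le c$, and so $H(u^*-c)=0$ on $Q$. The second term of (8) is $\ell$-monotone, so its contribution to $N(Tg)$ is nonnegative. Therefore
$$
N(Tg)\ge\int_QH(u-c)\,dx. \tag{10}
$$

By Lemma 3(3), $c=u(\rho,2\alpha)$ for some $\rho\in(5,11)$, and $\partial_ru(\rho,2\alpha)=0$. Let $d=(\delta/L)^{2/3}\le1$, and consider the box
$$
P=\{|r-\rho|\le d,\ |\theta|\le\alpha\}\subset Q.
$$
For $(r,\theta)\in P$ we use Lemma 2, then Lemma 4 with $g\in K$, and then (5), to get
$$
u(r,\theta)\ \ge\ u(r,\alpha)\ \ge\ u(r,2\alpha)+2\delta\ \ge\ c-Ld^{3/2}+2\delta\ =\ c+\delta .
$$
Thus $H(u-c)=1$ on $P$. The area of $P$ is $4\alpha\rho d\ge20\alpha d$. By (10) and the choice of $\delta$,
$$
\gamma N(Tg)\ge20\alpha\gamma\,(\delta/L)^{2/3}\ge2\delta .
$$

*Step 3: continuity and compactness.* The levels $a,b,c$ depend continuously on $u$ in the supremum norm, so $T$ is continuous by Lemma 1. The functions $Tg$ are supported in $\overline{B_{42}}$ and satisfy $|\nabla Tg|\le3L\|H'\|_\infty$. Hence $T(K)$ is relatively compact, and (S) gives a fixed point. ∎

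## 5. Proof of the theorem

Let $g=Tg\in K$, and put $\psi=Sg$. The function $\psi$ is nonnegative and compactly supported. It is $\ell$-monotone, so it has the symmetries of a regular $\ell$-gon.

By (4), (8) and (9), every point of the plane has a neighborhood in which
$$
\Delta\psi=f(\psi)-H(\psi-c)-2H(\psi-m), \tag{11}
$$
where the constant $m$ is either $a$ or $b$. By (E), $\psi$ is smooth in $\{\psi>0\}$. Since $a,b,c\ge0$, we also have
$$
\Delta\psi=f(\psi)\quad\text{in the open set }\{\psi<\delta/2\}. \tag{12}
$$

**Lemma 6.** *The function $\psi$ belongs to $C^\infty(\mathbb R^2)$.*

*Proof.* Fix an integer $k\ge0$ and put $\eta=1/(4k+4)$. Let $x$ be a point where $t=\psi(x)$ is positive and so small that $t+2Lt^\eta<\delta/2$. The constants below do not depend on $x$ or $t$.

By (5) and (12), the function $w(y)=\psi(x+t^\eta y)/t$ satisfies
$$
w\ge0,\qquad w(0)=1,\qquad\Delta w=\Phi(w)\ \text{ in }B_2,\qquad\text{where }\Phi(s)=t^{2\eta-1}f(ts).
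$$
Since $t<1$, (3) gives
$$
|\Phi^{(j)}(s)|\le C_{j,\eta}\,s^{1-j-\eta}\qquad(s>0,\ j\ge0). \tag{13}
$$
In particular $q=\Phi(w)/(1+w)$ satisfies $0\le q\le C$, and $\Delta(1+w)=q\,(1+w)$. By (H), $w\le C$ in $B_1$. Then $|\Delta w|\le C$ in $B_1$, and (E) gives $|\nabla w|\le C$ in $B_{1/2}$.

It follows that $\frac12\le w\le2$ in a disc $B_\sigma$ whose radius does not depend on $x$ or $t$. By (13) and (E), $|D^kw(0)|\le C$. Scaling back,
$$
|D^k\psi(x)|\le C\,t^{1-k\eta}\le C\,\psi(x)^{3/4}.
$$

Now let $z$ be a zero of $\psi$. Since $\psi\ge0$, we have $\nabla\psi(z)=0$, so (5) gives $\psi(x)\le L|x-z|^{3/2}$. Hence, for every $k$,
$$
|D^k\psi(x)|\le C_k|x-z|^{9/8}\qquad\text{for all }x\in\{\psi>0\}\text{ close enough to }z .
$$
So every partial derivative of $\psi|_{\{\psi>0\}}$, of any order, when extended by zero to $\mathbb R^2$, is differentiable at each zero of $\psi$ with vanishing differential. By induction on the order, these extensions are the partial derivatives of $\psi$ on all of $\mathbb R^2$. ∎

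**The Euler equations.** The field $v=\nabla^\perp\psi$ is smooth, compactly supported and divergence free. In $\{\psi>0\}$, equation (11) shows that $\Delta\psi$ is locally a smooth function of $\psi$, so $v\cdot\nabla\Delta\psi=0$. On $\{\psi=0\}$ the same identity holds because $v=0$ there. Therefore
$$
\operatorname{curl}(v\cdot\nabla v)=-v\cdot\nabla\Delta\psi=0\quad\text{in }\mathbb R^2,
$$
and $v\cdot\nabla v=-\nabla p$ for some $p\in C^\infty(\mathbb R^2)$. The function $p$ is constant for $r\ge R$, and we normalize this constant to be zero. This proves assertion 1.

**The flow is not locally radial.** In $B_5$ we have $g=0$, so $\Delta\psi=1$ by Lemma 3(1). Hence $\psi$ is real analytic in $B_5$.

Suppose that $\psi$ is radial about a point $x_0$ on a nonempty open subset of $B_5$. Then $(x-x_0)\cdot v(x)=0$ on that subset, and by analyticity in all of $B_5$. By symmetry, the same identity holds with $x_0$ replaced by its rotation through $2\pi j/\ell$, for $j=0,\dots,\ell-1$. These $\ell$ points sum to zero, so averaging over $j$ gives
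$$
\partial_\theta\psi=x\cdot v=0\quad\text{in }B_5.
$$
But $g\in K$, so Lemma 4 gives $\psi(4,\alpha)-\psi(4,2\alpha)\ge2\delta>0$. This contradiction proves assertion 2.

Finally, $\psi$ is not constant in $B_5$, so some component of $\{\nabla\psi\ne0\}$ meets $B_5$ in a nonempty open set. By assertion 2, $\psi$ is not radial about any point on that component. Thus $v$ is not locally radial. ∎

## References

[BBC] P. Bénilan, H. Brezis, M. G. Crandall, *A semilinear equation in $L^1(\mathbb R^N)$*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 523–555.

[CS] A. Choffrut, L. Székelyhidi Jr., *Weak solutions to the stationary incompressible Euler equations*, SIAM J. Math. Anal. 46 (2014), 4060–4074.

[EF] A. Enciso, A. J. Fernández, *A new approach to compactly supported stationary Euler flows*, arXiv:2610.37251 (2026).

[EFR] A. Enciso, A. J. Fernández, D. Ruiz, *Smooth nonradial stationary Euler flows on the plane with compact support*, arXiv:2406.04414 (2024).

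[EFRS] A. Enciso, A. J. Fernández, D. Ruiz, P. Sicbaldi, *A Schiffer-type problem for annuli with applications to stationary planar Euler flows*, Duke Math. J. 174 (2025).

[GPS] J. Gómez-Serrano, J. Park, J. Shi, *Existence of non-trivial non-concentrated compactly supported stationary solutions of the 2D Euler equation with finite energy*, arXiv:2112.03821 (2021).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HT] D. Huang, J. Tong, *Steady contiguous vortex-patch dipole solutions of the 2D incompressible Euler equation*, Arch. Ration. Mech. Anal. 249 (2025), Paper No. 46.
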